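\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand\OO{\mathscr{O}}
\newcommand\Ar{\mathscr{A}}
\newcommand\Cl{\mathbb{C}_\ell}
\newcommand\Qlb{\overline{\mathbb{Q}}_\ell}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cB{\mathcal{B}}

\begin{document}

\title[Polynomial bounds for arithmetic representations]{Polynomial bounds for arithmetic representations of fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

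\begin{abstract}
Litt proved that the geometric fundamental group of a curve over a finitely generated field has only finitely many semisimple arithmetic $\ell$-adic representations congruent modulo $\ell^c$ to a given representation over $\FF_q$. We make this quantitative, uniformly in $\ell$. In the tame case we prove that the field of moduli of each such representation has degree at most polynomial in $q/c$. In characteristic zero we deduce, under the generalized Riemann hypothesis, that the number of these representations is at most polynomial in $q/c$, which is optimal up to the exponent. Unconditionally, we bound their number exponentially in $1/c$. The main new ingredient is a polynomial bound for finite orbits of groups of analytic automorphisms of an $\ell$-adic polydisc.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Litt's finiteness theorem \cite[Theorem 1.1.3]{litt} says that a ball of radius $\ell^{-c}<1$, in the space of $\ell$-adic representations of the geometric fundamental group of a curve, contains finitely many arithmetic points. This paper asks how their number grows as $c\to0$ and as the residue field of the coefficients grows. In rank one the arithmetic points are the torsion characters, and the growth is polynomial. We show that in characteristic zero the same holds in every rank, assuming the Riemann hypothesis for Dedekind zeta functions (GRH).

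\subsection{Main results}
Let $k$ be a finitely generated field with absolute Galois group $G_k$, and let $X/k$ be a smooth, geometrically connected curve. Say that $X_{\bar k}$ is the complement of $s$ points in a proper curve of genus $g$. Let $\pi$ be the tame fundamental group of $X_{\bar k}$; in characteristic zero this is the whole \'etale fundamental group. Let $\ell\neq\operatorname{char}(k)$ be a prime, and let $\OO$ be the valuation ring of $\Cl$, with $|\ell|=1/\ell$. Representations are continuous and are taken up to isomorphism.

\begin{defn}
A semisimple representation $\rho:\pi\to GL_n(\Cl)$ is \emph{arithmetic} if its stabilizer under the outer action of $G_k$ on $\pi$ is open. The fixed field $k(\rho)$ of this stabilizer is the \emph{field of moduli} of $\rho$.

For $q$ a power of $\ell$ and $0<c\leq1$, let $\Ar_n(q,c)$ be the set of semisimple arithmetic $\rho$ of rank $n$ such that, for all $\gamma\in\pi$, the characteristic polynomial of $\rho(\gamma)$ has coefficients in $W(\FF_q)+\ell^c\OO$.
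\end{defn}

This notion of arithmeticity agrees with Litt's, by \cite[Proposition 3.1.1]{litt}. The set $\Ar_n(q,c)$ contains the arithmetic representations congruent modulo $\ell^c$ to \emph{any} $\bar\rho:\pi\to GL_n(\FF_q)$. For $\ell>n$, a congruence of characteristic polynomials is the same as the congruence of traces used in \cite{litt}. For $\ell\leq n$ one must use characteristic polynomials, since $\chi^{\oplus\ell}$ has trace divisible by $\ell$ for every torsion character $\chi$.

\subsubsection{Results on finiteness}

\begin{theorem}\label{count}
Suppose that $k$ is finite or of characteristic zero. There are constants $A=A(g,s,n)$ and $C=C(X,n)$ such that the following hold for all $\ell$, $q$ and $c$.
\begin{enumerate}
\item We have $\log\#\Ar_n(q,c)\leq Cq^A/c$.
\item If $\operatorname{char}(k)=0$ and GRH holds, then
$$\#\Ar_n(q,c)\leq C\,(q/c)^A.$$
\end{enumerate}
If $k$ is a number field, one may take $C=([k:\QQ]\log N_X)^A$ in \textup{(2)}. Here $N_X\geq3$ is any integer away from which $k/\QQ$ is unramified and the pointed compactification of $X$ has good reduction.
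\end{theorem}

\begin{corollary}\label{complex}
Assume GRH, and let $V$ be a connected normal complex variety. There are constants $A,C$, depending only on $V$ and $n$, with the following property. For every prime $\ell$ and every finite extension $L/\QQ_\ell$, with residue field $\FF_q$ and ramification index $e_L$, at most $C(qe_L)^A$ representations $\pi_1(V^{\mathrm{an}})\to GL_n(L)$ arise from geometry.
\end{corollary}

\begin{remark}
Theorem \ref{count}(2) is optimal up to the exponent whenever the first Betti number $b_1$ of $X_{\bar k}$ is positive. Let $j\geq0$ be least with $\ell^j(\ell-1)>1/c$. Then every character of order dividing $(q-1)\ell^j$ lies in $\Ar_1(q,c)$. Since $(q-1)\ell^j\geq\max(q/2,1/(2c))$, adding trivial summands gives $\#\Ar_n(q,c)\geq(q/(4c))^{b_1/2}$.
\end{remark}

\begin{remark}
Part (1) gives a bound $\exp(C/c)$ in the full generality of Litt's theorem, with $k$ arbitrary and $\bar\rho$ possibly wild, if $C$ is allowed to depend on $\bar\rho$. Indeed, Step 2 of Litt's proof restricts to the cover trivializing $\bar\rho$ and specializes to a finite field. This reduction does not depend on $c$, and it is boundedly many-to-one.

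We have not been able to remove GRH from (2); it is used only in Lemma \ref{prime}. We also do not know whether (2) holds over finite fields.
\end{remark}

\subsubsection{Results on fields of moduli}
Theorem \ref{count}(2) rests on the following unconditional result, valid in every characteristic.

\begin{theorem}\label{degree}
There is a constant $A=A(g,s,n)$ such that, for all $\ell,q,c$ and all $\rho\in\Ar_n(q,c)$,
$$[k(\rho):k]\leq(q/c)^A.$$
\end{theorem}

This in turn comes from a general statement in $\ell$-adic dynamics. Write $\OO\langle y\rangle=\OO\langle y_1,\dots,y_m\rangle$ for the ring of restricted power series.

\begin{defn}
Let $c\in(0,1]$ be rational. A \emph{$c$-shift} is a map $\tau:\OO^m\to\OO^m$ with components $\tau_i\in y_i+\ell^c\OO\langle y\rangle$. A finite set $O\subset\OO^m$ is \emph{$c$-homogeneous} if it has a transitive group of permutations, each of which is the restriction of a $c$-shift.
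\end{defn}

\begin{theorem}\label{orbit}
There is a constant $A=A(m)$, independent of $\ell$, such that every $c$-homogeneous subset of $\OO^m$ has at most $(2/c)^A$ elements.
\end{theorem}

\subsection{Overview of the proof}
\subsubsection{Sketch proof of Theorem \ref{count}}
Finitely many coefficients of characteristic polynomials serve as coordinates on the set of representations. In these coordinates, a subgroup of $G_k$ of index polynomial in $q$ acts by $c$-shifts. Hence Theorem \ref{orbit} gives Theorem \ref{degree}. The field $k(\rho)$ also has controlled ramification, so under GRH it has a prime of good reduction whose norm $Q$ is polynomial in $q/c$. Finally, a curve over $\FF_Q$ has only $Q^{O(1)}$ Frobenius-invariant tame semisimple local systems of rank $n$.

\subsubsection{Sketch proof of Theorem \ref{orbit}}
We confine $O$ to analytic subspaces of decreasing dimension and controlled degree. Given such a subspace $Y$, we divide $O$ into blocks of a suitable size $S$, and build a finite map $\phi$ on $Y$ which is constant on blocks. At a point of $O$, the fibre of $\phi$ therefore contains $S$ nearby points. At a generic point of $Y$ this is impossible, because the valuation of the different of $\phi$ is only logarithmic in its degree. The discrepancy produces a new equation for $O$.

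\subsection{Comparison to previous work}
Litt's theorem gives no bound on the number of representations. The idea of bounding Frobenius periods in a ball is his \cite[\S4]{litt}, as is the suggestion \cite[\S1.3]{litt} to combine it with Deligne's finiteness theorem \cite{ek}. Theorem \ref{count}(1) is an effective form of that suggestion. A bound on periods does not by itself give Theorem \ref{degree} or Theorem \ref{count}(2), since a group of small exponent can have large orbits. The effective results of \cite[\S5]{litt} and of Kadets--Litt \cite{kl} concern the opposite regime: a small ball containing only one arithmetic point.

Over finite fields, Yu \cite{yu} counted irreducible local systems on proper curves exactly. For the upper bound that we need, we follow the almost-orthogonality method of Fouvry--Kowalski--Michel \cite{fkm}, which goes back to an idea of Venkatesh.

Bounds for the periods of a single $\ell$-adic map are classical; see \cite{ms,fakh}. For groups, one difficulty is that $(\mathbb{Z}/\ell)^r$ acts faithfully on an open disc for every $r$ \cite{matignon}, so the exponent of a finite group of automorphisms does not bound its order. We know of no earlier polynomial bound of the kind in Theorem \ref{orbit}.

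\section{Preliminaries on characters}
\subsection{Coordinates}
The group $\pi$ is topologically generated by $2g+s$ elements \cite[XIII.2.12]{sga1}. As $\pi$ is profinite, the positive words in these generators are dense. By \cite[\S3.1]{donkin} and \cite{seshadri}, the coefficients of the characteristic polynomials of words in $2g+s$ generic $n\times n$ matrices generate a finitely generated ring over $\mathbb{Z}$.

Call a function of $\rho$ a \emph{coefficient function at $\gamma$} if it is one of the coefficients of the characteristic polynomial of $\rho(\gamma)$. It follows that there are $m=m(g,s,n)$ coefficient functions $f_1,\dots,f_m$ such that every coefficient function at a positive word is a polynomial in the $f_i$ with integer coefficients. By continuity, the values $f_i(\rho)$ determine a semisimple $\rho$. Likewise, their reductions determine the reductions of all coefficient functions.

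\subsection{Galois actions}
\begin{prop}\label{coords}
Let $c$ be rational and $\rho\in\Ar_n(q,c)$. There are a subgroup $G\subset G_k$ of index at most $q^{m(m+2)}$ and an injection $G\rho\hookrightarrow\OO^m$ under which every element of $G$ acts as the restriction of a $c$-shift.
\end{prop}
\begin{proof}
Put $\Lambda=W(\FF_q)$. The group $G_k$ preserves $\Ar_n(q,c)$. To a member of this set attach the function sending $\gamma$ to the reduction of its characteristic polynomial at $\gamma$. At most $q^m$ such functions occur, and $G_k$ permutes them. So the stabilizer $G_1$ of the function attached to $\rho$ has index at most $q^m$. Choose $\alpha_i\in\Lambda$ with the same reduction as $f_i(\rho)$, and put $x_i=f_i-\alpha_i$. Since $c\leq1$, we have $|x_i|\leq\ell^{-c}$ on the finite set $G_1\rho$.

Let $R$ be the ring of functions on $G_1\rho$ of the form $h(x_1,\dots,x_m)$, with $h\in\Lambda[[Z_1,\dots,Z_m]]$. It is a local ring with maximal ideal $\mathfrak{n}=(\ell,x_1,\dots,x_m)$. It is compact and contains the coefficient functions at positive words, so it contains all coefficient functions. Thus $R$ is the closed $\Lambda$-algebra that they generate, and $G_1$ acts on it. Let $G$ be the kernel of the action on $R/\mathfrak{n}^2$. Then
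$$[G_1:G]\leq\#(\mathfrak{n}/\mathfrak{n}^2)^m\leq q^{m(m+1)}.$$
For $\sigma\in G$ we have $x_i\circ\sigma=x_i+h_i(x)$ with $h_i\in(\ell,Z_1,\dots,Z_m)^2$. Choose $\beta\in\OO$ with $|\beta|=\ell^{-c}$, and use the coordinates $y=x/\beta$. Then $\sigma$ acts by $y\mapsto y+h(\beta y)/\beta$, which is a $c$-shift.
\end{proof}

\section{Properties of arithmetic representations}
\subsection{Counting over finite fields}
\begin{prop}\label{finite-field}
There is a constant $A_0=A_0(g,s,n)$ with the following property. If $k=\FF_Q$, then at most $Q^{A_0}$ semisimple representations $\pi\to GL_n(\Qlb)$ are fixed by Frobenius.
\end{prop}
\begin{proof}
The irreducible constituents of such a representation are fixed by the $n!$-th power of Frobenius. We are free to replace $Q$ by a power with exponent bounded in terms of $g,s,n$. It therefore suffices to bound the number of Frobenius-invariant irreducible representations of rank at most $n$. Put $\kappa=n^2(2g+s)+3$ and choose $b$ with $b!\geq2(12\kappa^2)^b$. We may assume $Q\geq\max(b,4\kappa^2)$.

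Take $N$ distinct such representations. They extend to lisse sheaves $\mathscr{V}_1,\dots,\mathscr{V}_N$ on $X$ with determinants of finite order \cite[1.3.4, 1.3.14]{weil}. These sheaves are pure of weight zero \cite[Th\'eor\`eme VII.6]{lafforgue}. Fix $\Qlb\simeq\mathbb{C}$, and let $t_i\in\mathbb{C}^{X(\FF_Q)}$ be the trace function of $\mathscr{V}_i$.

Consider the compactly supported cohomology of $\mathscr{V}_i\otimes\mathscr{V}_j^\vee$. Its $H^2_c$ is $\Qlb(-1)$ if $i=j$ and zero otherwise. By the Euler characteristic formula for tame sheaves, $h^0_c+h^1_c\leq\kappa$. The trace formula and \cite[3.3.1]{weil} give
$$|\langle t_i,t_j\rangle-\delta_{ij}Q|\leq\kappa\sqrt Q.$$
Similarly $\#X(\FF_Q)\leq2Q$. So the unit vectors $v_i=t_i/\|t_i\|$ satisfy $|\langle v_i,v_j\rangle|\leq2\kappa/\sqrt Q$ for $i\neq j$.

We finish with Welch's argument \cite{welch}. The vectors $v_i^{\otimes b}$ lie in a symmetric power of dimension at most $(3Q)^b/b!$. Hence their Gram matrix $\Gamma$ satisfies
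$$N^2=(\operatorname{Tr}\Gamma)^2\leq\operatorname{rk}(\Gamma)\operatorname{Tr}(\Gamma^2)\leq\frac{(3Q)^b}{b!}\Bigl(N+N^2\frac{(4\kappa^2)^b}{Q^b}\Bigr)\leq\frac{Q^bN+N^2}{2}.$$
Thus $N\leq Q^b$.
\end{proof}

Over a finite field, every member of $\Ar_n(q,c)$ is defined over $\Qlb$, by \cite[Theorem 3.2.3]{litt}. So the proposition applies to the members of $\Ar_n(q,c)$.

\subsection{Good reduction}
Suppose that $k$ is a number field, and put
\begin{equation}\label{level}
N=\ell N_X\prod_{i=1}^n(q^i-1),\qquad\text{so that}\qquad\log N\leq\log N_X+(n^2+1)\log q.
\end{equation}

\begin{lemma}\label{reduction}
Let $\mathfrak{p}\nmid N$ be a prime of $k$, of norm $Q$. The action of $G_k$ on $\Ar_n(q,c)$ is unramified at $\mathfrak{p}$. For $j\geq1$, the $j$-th power of a Frobenius element at $\mathfrak{p}$ has at most $Q^{jA_0}$ fixed points in $\Ar_n(q,c)$.
\end{lemma}
\begin{proof}
Let $p$ be the residue characteristic. Take $\rho\in\Ar_n(q,c)$ and an element $\gamma$ of a pro-$p$ subgroup of $\pi$. Then $\rho(\gamma)^{p^i}\to1$. Near the identity of $GL_n(\Cl)$, the $p$-th power map preserves the distance to the identity, so $\rho(\gamma)$ has finite $p$-power order. The reductions of its eigenvalues have degree at most $n$ over $\FF_q$. Since $p\nmid N$, it follows that $\rho(\gamma)=1$.

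Thus $\rho$ factors through the maximal prime-to-$p$ quotient of $\pi$. Specialization identifies this quotient with the corresponding one for the reduction of $X$, equivariantly for a decomposition group at $\mathfrak{p}$ \cite[XIII.2.9]{sga1}. So inertia acts trivially, and Proposition \ref{finite-field} over $\FF_{Q^j}$ gives the bound.
\end{proof}

\section{Dynamics on the polydisc}
In this section we prove Theorem \ref{orbit}.

\subsection{Cycles and blocks}
\begin{lemma}\label{cycle}
The length $M$ of any cycle of a $c$-shift is a power of $\ell$, and $M\leq2/c$.
\end{lemma}
\begin{proof}
Give the space of functions on the cycle the quotient norm from $\Cl\langle y\rangle$. If $\tau$ is the shift, then $\tau^*-1$ has operator norm at most $\ell^{-c}$. A primitive $M$-th root of unity $\zeta$ is an eigenvalue of $\tau^*$, so $|\zeta-1|\leq\ell^{-c}$. Hence $M=1$, or $M=\ell^j$ with $\ell^{j-1}(\ell-1)\leq1/c$.
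\end{proof}

\begin{lemma}\label{blocks}
Let $O$ be $c$-homogeneous, and let $S\leq\#O$ be a power of $\ell$. There are a partition of $O$ into blocks of size $S$, and $c$-shifts $\tau_1,\dots,\tau_S$, such that for every $a\in O$ the block containing $a$ is $\{\tau_1(a),\dots,\tau_S(a)\}$.
\end{lemma}
\begin{proof}
Let $P$ be a transitive group as in the definition. It is an $\ell$-group by Lemma \ref{cycle}. We construct, by induction on $S$, a $P$-stable partition and elements $\tau_i\in P$ with the stated property. The case $S=1$ is trivial.

Suppose this is done for some $S<\#O$. Then $P$ induces a nontrivial transitive $\ell$-group on the set of blocks. Choose $\sigma\in P$ whose image in this group is central of order $\ell$. By transitivity, $\sigma$ fixes no block. Merging the blocks in each $\sigma$-orbit gives a $P$-stable partition into blocks of size $\ell S$. The elements $\sigma^j\tau_i$, for $0\leq j<\ell$, have the required property.
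\end{proof}

\subsection{Separation of conjugates}
The next lemma says that an extension of valued fields cannot have many embeddings close to each other. The second half of its proof is a form of the classical bound for the different.

\begin{lemma}\label{separation}
Let $\cK$ be the completion of $\Cl(t_1,\dots,t_e)$ for the Gauss norm, and let $\cH/\cK$ be an extension of degree $d$. Let $\cF\supset\Cl$ be a closed subfield of $\cH$ with $[\cH:\cF]=D<\infty$. Let $\iota_1,\dots,\iota_r$ be distinct isometric $\Cl$-embeddings of $\cH$ into a complete algebraically closed field $\Omega$, all agreeing on $\cF$. Suppose that
$$|\iota_j(t_i)-\iota_1(t_i)|\leq\delta<1\qquad\text{for all }i,j.$$
If $h$ is a positive integer with $\delta^h<1/D$, then $r\leq dh^e$.
\end{lemma}
\begin{proof}
Suppose $r>dh^e$, and fix $0<\theta<1$. A finite-dimensional normed space over a complete non-archimedean field has a \emph{$\theta$-orthogonal} basis $(b_i)$, meaning that $|\sum f_ib_i|\geq\theta\max|f_ib_i|$ for all scalars $f_i$ \cite[\S2.6]{bgr}. Choose such a basis $b_1,\dots,b_d$ of $\cH/\cK$. Counting equations, we find $a_j\in\Omega$ with $\max|a_j|=1$ and
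$$\sum_j a_j\,\iota_j(b_i)\,(\iota_jt-\iota_1t)^\alpha=0\qquad(1\leq i\leq d,\ |\alpha|<h).$$
The divided derivatives $\partial^{[\alpha]}=\partial^\alpha/\alpha!$ extend to operators of norm at most $1$ on $\cK$. Taylor's formula
$$\iota_j(f)=\sum_\alpha\iota_1(\partial^{[\alpha]}f)\,(\iota_jt-\iota_1t)^\alpha$$
holds for all $f\in\cK$, since both sides are continuous ring homomorphisms which agree on polynomials. Write an element $x\in\cH$ as $\sum f_ib_i$ and expand each $f_i$. We find that $\mu=\sum a_j\iota_j$ satisfies
\begin{equation}\label{small}
|\mu(x)|\leq\theta^{-1}\delta^h|x|.
\end{equation}

Now let $u_1,\dots,u_D$ be a $\theta$-orthogonal basis of $\cH/\cF$, and let $(u_i^*)$ be the dual basis for the trace form. The coefficient of $u_i$ in $1/u_i^*$ is $\operatorname{Tr}(1)=D$. Hence
$$|u_i|\,|u_i^*|\leq\theta^{-1}|D|^{-1}\leq\theta^{-1}D.$$
The duality relations $\sum_i\iota_j(u_i)\iota_{j'}(u_i^*)=\delta_{jj'}$ give $a_j=\sum_i\mu(u_i)\iota_j(u_i^*)$. By \eqref{small}, $1\leq\theta^{-2}\delta^hD$. This is false for $\theta$ close to $1$.
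\end{proof}

\subsection{Finite orbits}
\begin{defn}
Write the coordinates as $y=(t,w)$, with $t=(t_1,\dots,t_e)$. An \emph{envelope} of $O\subset\OO^m$, of dimension $e$ and rank $d$, is a quotient $B$ of $\OO\langle y\rangle$ by an ideal vanishing on $O$, such that $B$ is free of rank $d$ over $\OO\langle t\rangle$.
\end{defn}

We use the following two facts repeatedly.
\begin{enumerate}
\item[(a)] Let $\varpi\in\OO$ with $0<|\varpi|<1$. A map of $\varpi$-adically complete torsion-free $\OO$-modules which is bijective modulo $\varpi$ is bijective.
\item[(b)] Let $\Omega$ be a valued extension of $\Cl$. Given finitely many vectors $v\in\Omega^r$, there is a linear form $\lambda$ with coefficients in $\OO$ such that $|\lambda(v)|=\max_i|v_i|$ for each of them. This holds because the residue field of $\OO$ is infinite.
\end{enumerate}

\begin{prop}\label{step}
There is a constant $A_1=A_1(m)$ with the following property. Let $O\subset\OO^m$ be $c$-homogeneous with $0\in O$. Suppose that $O$ has an envelope $B$ of dimension $e\geq1$ and rank $d$, and put $u=2d/c$. Then either $\#O\leq u^{A_1}$, or there are new linear coordinates in which $O$ is a $c/2$-homogeneous subset of $\OO^m$ with an envelope of dimension $e-1$ and rank at most $u^{A_1}$.
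\end{prop}
\begin{proof}
Put $\delta=\ell^{-c/2}$ and choose $\varpi\in\OO$ with $|\varpi|=\delta$. Since $0\in O$, homogeneity gives $O\subset\varpi^2\OO^m$. We may assume $\#O>1$, so that $\ell\leq u$ by Lemma \ref{cycle}.

\emph{Step 1. A finite map which is constant on blocks.}
For an integer $S\geq u$, put $h=\lfloor(2/c)\log_2(dS^e)\rfloor+1$. Then $h\leq(m+2)u\log_2S$. So there is $A_2=A_2(m)\geq1$ such that, whenever $S\geq u^{A_2}$,
\begin{equation}\label{choice}
\delta^h<1/(dS^e)\qquad\text{and}\qquad dh^e<S.
\end{equation}
Fix a power $S$ of $\ell$ with $u^{A_2}\leq S\leq u^{A_2+1}$. If $\#O<S$, we are done. Otherwise take blocks and shifts $\tau_1,\dots,\tau_S$ as in Lemma \ref{blocks}, and set
$$\phi_i=\prod_{j=1}^S t_i\circ\tau_j\in\OO\langle y\rangle\qquad(1\leq i\leq e).$$
The map $\phi=(\phi_1,\dots,\phi_e)$ is constant on each block.

Make $B$ an algebra over $\OO\langle v\rangle=\OO\langle v_1,\dots,v_e\rangle$ by $v_i\mapsto\phi_i$. Let $b_1,\dots,b_d$ be a basis of $B$ over $\OO\langle t\rangle$. We have $\phi_i\equiv t_i^S\bmod\varpi$. So by (a), the $dS^e$ elements $b_jt^\alpha$, with $0\leq\alpha_i<S$, form a basis of $B$ over $\OO\langle v\rangle$.

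\emph{Step 2. The generic fibres of $\phi$.}
Put $t'=t/\varpi$ and $v'=v/\varpi^S$. Let $\cK$ and $\cF$ be the completions of $\Cl(t')$ and $\Cl(v')$ for the Gauss norms in $t'$ and $v'$, with valuation rings $\cK^\circ$ and $\cF^\circ$. In $B\otimes_{\OO\langle t\rangle}\cK^\circ$ we have
\begin{equation}\label{congruence}
\phi_i/\varpi^S\equiv(t_i')^S\bmod\varpi.
\end{equation}
Thus polynomials in $v'$ of Gauss norm $1$ map to units, and $v\mapsto\phi$ extends to $\cF^\circ$. Moreover $\cK^\circ/\varpi$ is free over $\cF^\circ/\varpi$, via $v'_i\mapsto(t_i')^S$, on the monomials $(t')^\alpha$ with $0\leq\alpha_i<S$. By (a) again, the $b_jt^\alpha$ form an $\cF$-basis of $\cB:=B\otimes_{\OO\langle t\rangle}\cK$. In other words,
\begin{equation}\label{same}
\cB=B\otimes_{\OO\langle v\rangle}\cF.
\end{equation}

The ring $\cB$ is a product of local Artinian rings, say of lengths $l_\nu$ and with residue fields $\cH_\nu$. We have
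$$\sum_\nu l_\nu[\cH_\nu:\cK]=d,\qquad[\cH_\nu:\cF]\leq dS^e.$$
Give $\cH_\nu$ the absolute value extending that of $\cK$. By \eqref{congruence}, the embedding $\cF\to\cH_\nu$ is isometric.

Let $\Omega$ be a complete algebraically closed extension of $\cK$. By a \emph{point} we mean a homomorphism $z:\cB\to\Omega$, counted with multiplicity $l_\nu$ if it factors through $\cH_\nu$. We write $f(z)$ for the image of $f\in\OO\langle y\rangle$. Let $\mathcal{Z}$ be the set of $\cK$-linear points; there are $d$ of them, with multiplicity. For $z\in\mathcal{Z}$, the \emph{fibre} of $z$ is the set of points $z'$ which agree with $z$ on $\cF$. As $\cF$ is complete, each such $z'$ is isometric on its field $\cH_\nu$. Apply Lemma \ref{separation} to each $\cH_\nu$, with the variables $t'$, and use \eqref{choice}. We obtain:
\begin{equation}\label{few}
\parbox{.8\textwidth}{Fewer than $S$ points $z'$ in the fibre of $z$, counted with multiplicity, satisfy $\max_i|t_i(z')-t_i(z)|\leq\delta^2$.}
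\end{equation}

\emph{Step 3. A new equation for $O$.}
By (b), we can choose a linear form $\lambda$ in $y$, with coefficients in $\OO$, which is injective on $O$ and satisfies
$$|\lambda(z')-\lambda(z)|=\max_i|y_i(z')-y_i(z)|$$
for all $z\in\mathcal{Z}$ and all $z'$ in the fibre of $z$. Let $\Psi(v,T)$ be the characteristic polynomial of multiplication by $\lambda$ on the free $\OO\langle v\rangle$-module $B$. Consider the monic polynomials
$$F(T)=\Psi(\phi,\lambda+T),\qquad E(T)=\prod_{j=1}^S\bigl(T-(\lambda\circ\tau_j-\lambda)\bigr)$$
in $\OO\langle y\rangle[T]$, of degrees $dS^e$ and $S$. Divide with remainder: $F=UE+R$, with $\deg R<S$.

Let $a\in O$. The specialization $E(a,T)$ has the $S$ distinct roots $\lambda(a')-\lambda(a)$, where $a'$ runs over the block of $a$. Each of them is a root of $F(a,T)$, because $\phi(a')=\phi(a)$ and $\Psi(\phi,\lambda)=0$ in $B$. Hence \emph{all coefficients of $R$ vanish on $O$}.

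Now let $z\in\mathcal{Z}$. By \eqref{same}, the roots of $F(z,T)$ are the $\lambda(z')-\lambda(z)$, for $z'$ in the fibre of $z$, with multiplicity. By \eqref{few}, fewer than $S$ of them lie in the disc $|T|\leq\delta^2$. On the other hand, $(UE)(z,T)$ has at least $S$ roots in this disc, since the $\tau_j$ are $c$-shifts. Let $\|\cdot\|$ be the Gauss norm of radius $\delta^2$ on $\Omega[T]$. By the theory of Newton polygons, a perturbation of strictly smaller norm does not change the number of roots in the disc. Therefore
$$\|R(z,T)\|\geq\|F(z,T)\|\geq\delta^{2dS^e}.$$
So some coefficient of $R$ has absolute value at least $\delta^{2dS^e}$ at $z$. By (b), there is a single $\OO$-linear combination $f\in\OO\langle y\rangle$ of the coefficients of $R$ such that
$$f|_O=0,\qquad|f(z)|\geq\delta^{2dS^e}\quad\text{for all }z\in\mathcal{Z}.$$

\emph{Step 4. The new envelope.}
Let $f_0\in\OO\langle t\rangle$ be the norm of $f$ from $B$. It vanishes on $O$, and its absolute value in $\cK$ is $\prod_{z\in\mathcal{Z}}|f(z)|\geq\delta^{2d^2S^e}$. The coefficients of $f_0$ lie in $\OO$, so a term of degree $j$ has absolute value at most $\delta^j$ in $\cK$. Let $f_1\in\OO\langle t'\rangle$ be a scalar multiple of $f_0(\varpi t')$ of Gauss norm $1$. Its reduction is then a nonzero polynomial of degree $d'\leq2d^2S^e$.

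After a change of the variables $t'$ by an element of $GL_e(\OO)$, the series $f_1$ is distinguished of degree $d'$ in $t'_e$. By Weierstrass division \cite[\S5.2.1]{bgr}, $\OO\langle t'\rangle/(f_1)$ is free of rank $d'$ over $\OO\langle t'_1,\dots,t'_{e-1}\rangle$. Hence
$$B\otimes_{\OO\langle t\rangle}\OO\langle t'\rangle/(f_1)$$
is an envelope of $O$ in the coordinates $(t',w)$. It has dimension $e-1$ and rank $dd'\leq2d^3S^e\leq u^{A_1}$, for a suitable $A_1(m)$. Finally, a $c$-shift in the coordinates $(t,w)$ restricts to a $c/2$-shift in the coordinates $(t',w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
After a translation we may assume $0\in O$. Start with the envelope $\OO\langle y\rangle$, of dimension $m$ and rank $1$, and apply Proposition \ref{step} repeatedly. Initially $u=2/c$, and each step replaces $u$ by a number at most $u^{A_1+2}$. After at most $m$ steps, either we have the required bound or we reach an envelope of dimension $0$. In the latter case the points of $O$ give distinct homomorphisms from the envelope to $\OO$, so $\#O$ is at most its rank.
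\end{proof}

\section{Finiteness}
Replacing $c$ by a rational number in $[c/2,c]$, we assume that $c$ is rational. Since $q/c\geq2$, constants depending only on $g,s,n$ can be absorbed into powers of $q/c$.

\subsection{Fields of moduli}
\begin{proof}[Proof of Theorem \ref{degree}]
Let $G$ be as in Proposition \ref{coords}. The set $G\rho$ is $c$-homogeneous. By Theorem \ref{orbit},
\[[k(\rho):k]=\#(G_k\rho)\leq q^{m(m+2)}(2/c)^{A(m)}.\qedhere\]
\end{proof}

\subsection{Counting representations}
\begin{lemma}\label{prime}
Assume GRH. Let $k'$ be a number field, unramified over $\QQ$ away from an integer $N\geq3$. Then $k'$ has a prime not dividing $N$ of norm $O(([k':\QQ]\log N)^3)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Put $u=[k':\QQ]\log N$. By \cite[\S1.3]{serre}, the discriminant $\Delta$ of $k'$ satisfies $\log|\Delta|=O(u\log2u)$. Under GRH, the number of primes of norm at most $x$ is
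$$\operatorname{Li}(x)+O\bigl(\sqrt x\,(\log|\Delta|+[k':\QQ]\log x)\bigr)$$
by \cite[Th\'eor\`eme 4]{serre}. Only $O(u)$ primes divide $N$. It suffices to take for $x$ a large constant multiple of $u^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
\emph{Step 1. Reduction to number fields.}
Suppose $\operatorname{char}(k)=0$. Spread out the pointed compactification of $X$ over a smooth $\QQ$-variety with function field $k$, and fix a closed point of that variety. Specialization identifies $\pi$ with the geometric fundamental group of the fibre, compatibly with the outer Galois actions. It therefore carries arithmetic representations to arithmetic representations. So we may assume that $k$ is a number field or a finite field.

\emph{Step 2. Proof of \textup{(1)}.}
If $k$ is finite, let $\sigma$ be its Frobenius and put $Q=\#k$. If $k$ is a number field, take $N$ as in \eqref{level}, and let $\sigma$ be a Frobenius element at a prime dividing $N+1$, of norm $Q$. In both cases $\log Q=O_{X,n}(\log q)$.

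By Proposition \ref{coords} and Lemma \ref{cycle}, each $\rho\in\Ar_n(q,c)$ is fixed by $\sigma^j$ for some $j$ with $1\leq j\leq M:=2q^{m(m+2)}/c$. By Proposition \ref{finite-field} and Lemma \ref{reduction},
$$\#\Ar_n(q,c)\leq\sum_{j\leq M}Q^{jA_0}\leq MQ^{MA_0}.$$
This gives (1).

\emph{Step 3. Proof of \textup{(2)}.}
Let $D$ be the bound of Theorem \ref{degree}. Every $G_k$-orbit in $\Ar_n(q,c)$ has at most $D$ elements. By Lemma \ref{reduction}, each field $k(\rho)$ is unramified over $\QQ$ away from $N$. By Lemma \ref{prime}, it has a prime not dividing $N$ of norm at most
$$x=C_0\,([k:\QQ]\,D\log N)^3,$$
with $C_0$ absolute.

Fix a Frobenius element $\sigma_{\mathfrak{p}}\in G_k$ for each prime $\mathfrak{p}\nmid N$ of $k$, and let $Q_{\mathfrak{p}}$ be the norm of $\mathfrak{p}$. The primes of $k(\rho)$ above $\mathfrak{p}$ of residue degree $j$ correspond to the cycles of length $j$ of $\sigma_{\mathfrak{p}}$ on $G_k\rho$. So every orbit contains a fixed point of some $\sigma_{\mathfrak{p}}^j$ with $Q_{\mathfrak{p}}^j\leq x$. There are at most $[k:\QQ]x$ such pairs $(\mathfrak{p},j)$. Each has at most $x^{A_0}$ fixed points, by Lemma \ref{reduction}. Hence
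$$\#\Ar_n(q,c)\leq D\,[k:\QQ]\,x^{A_0+1}.$$
By \eqref{level}, this is at most $([k:\QQ]\log N_X)^A(q/c)^A$ for a suitable $A=A(g,s,n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complex}]
By the Lefschetz theorem, there is a smooth connected curve $X\to V$ inducing a surjection on fundamental groups. Descend $X$ to a finitely generated field. Restriction to $X$ is injective on isomorphism classes, as is extension of scalars from $L$ to $\Cl$. A representation arising from geometry restricts to a semisimple arithmetic one, by \cite[3.4.13]{weil} and \cite[Proposition 3.1.7]{litt}. The ring of integers of $L$ lies in $W(\FF_q)+\ell^{1/e_L}\OO$, so this restriction belongs to $\Ar_n(q,1/e_L)$. Now apply Theorem \ref{count}(2).
\end{proof}

\end{document}
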